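\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}{Example}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\done}{\hfill$\triangleleft$}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\git}{/\!\!/}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pD}{{}^{p}\!D}

\title{The Least Number of Separating Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A ring of invariants of dimension $n$ always has a separating set of size $2n+1$. We show that this bound is essentially the true value. For every representation $V$ of a complex semisimple group $G$, the least size of a separating set is $2n-\dim V^G$, up to an error $O_G(\log\dim V)$. For the vector invariants of any representation of any connected complex reductive group, the error is bounded. For many representations of finite groups, including all irreducible ones over any field, the error is at most $\log_2|G|$.
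\end{abstract}

\maketitle

\section{Introduction}

How many invariants are needed to tell orbits apart? Let $V$ be a finite dimensional representation of a reductive group $G$. Following Derksen and Kemper \cite{DK}, a set of invariants is \emph{separating} if it distinguishes any two points of $V$ that some invariant distinguishes. We write $\gamma(V)$ for the least size of a separating set, $n$ for the dimension of the ring of invariants, and $f$ for the dimension of the fixed space $V^G$. The invariants may have any degree and need not be homogeneous. Unless stated otherwise, the base field is $\CC$.

A generic projection gives a separating set of size $2n+1$ (Proposition~5.1.1 in \cite{thesis}). After splitting off $V^G$, we get
\begin{equation}\label{range}
n\leq\gamma(V)\leq 2n-f+1.
\end{equation}
Dufresne \cite{Duf} proved that a finite group can reach the lower end only if it is generated by reflections. Dufresne and Jeffries \cite{DJ} then posed the general problem of finding $\gamma(V)$. Lower bounds have been obtained for finite groups \cite{DJ,Rei}, for tori \cite{DJtoric,Gor}, and for matrix invariants \cite{Elm}. They are sharp for some families, but in general they leave a gap proportional to $n$.

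Our first result closes this gap for all representations of all semisimple groups.

\begin{thm}\label{semisimple}
Let $G$ be a connected semisimple group. There is a constant $c$, depending only on $G$, such that every representation $V$ of dimension at least $2$ satisfies
\[2n-f-c\log\dim V\;\leq\;\gamma(V)\;\leq\;2n-f+1.\]
\end{thm}

So no choice of invariants does appreciably better than a generic one. For vector invariants the error is bounded, and central tori are allowed.

\begin{thm}\label{vector}
Let $W$ be a representation of a connected reductive group $G$. There is a constant $c$ such that, for every $m$, the representation $V=W^{\oplus m}$ satisfies
\[2n-f-c\;\leq\;\gamma(V)\;\leq\;2n-f+1.\]
\end{thm}

For instance, $m$-tuples of $N\times N$ matrices up to simultaneous conjugation need $(2N^2-1)m+O_N(1)$ invariants. For $N=2$ this is $7m+O(1)$, while the lower bound of Elmer \cite{Elm} is $5m-5$.

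Both theorems come from one explicit estimate. Let $\ell$ be the largest number of terms in a strictly increasing chain of isotropy subgroups $G_v$. For a one-parameter subgroup $\lambda$ of $G$, let $V^{\lambda>0}$ and $V^{\lambda<0}$ be the sums of its positive and negative weight spaces. Given a positive integer $\beta$, we call $V$ \emph{$\beta$-balanced} if $\dim V^{\lambda>0}\leq\beta\dim V^{\lambda<0}$ for all $\lambda$. Self-dual representations are $1$-balanced. If $G$ has finite centre and rank $r>0$, all its representations are $r$-balanced (Lemma~\ref{balanced}).

\begin{thm}\label{main}
Let $G$ be a reductive group of dimension $d>0$ and rank $r$, with identity component $G^0$. If $V$ is $\beta$-balanced and $V^{G^0}=V^G$, then
\[\gamma(V)\geq 2n-f-200\,\beta\,\ell\,r\,d^2.\]
\end{thm}

Example~\ref{Derksen} shows that the dependence on $\beta$ cannot be removed. For finite groups the error is smaller, and the field is arbitrary. Here $\gamma(V)$ counts geometric separating sets in the sense of \cite{Duf}, that is, sets which separate over an algebraic closure.

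\begin{thm}\label{finite}
Let $V$ be a representation of a finite group $G$ over any field. Then $\gamma(V)\geq 2n-f-\log_2|G|$ in each of the following cases:
\begin{enumerate}
\item $V^N=V^G$ for some normal subgroup $N$ which is cyclic, a $p$-group, or a direct product of isomorphic simple groups;
\item $V$ is a direct sum of copies of an irreducible representation;
\item $V^H\neq V^G$ for every proper subgroup $H$, as happens when $V$ contains the regular representation.
\end{enumerate}
\end{thm}

We do not know whether this inequality holds for all representations of all finite groups. Nor do we know whether the logarithm in Theorem~\ref{semisimple} is needed.

The starting point, taken from \cite{Duf}, is that a separating set gives equations for the separating scheme. We show that if there are few equations, then a compact model of this scheme has no cohomology in low degrees. This step is in the spirit of the connectivity theorems of Fulton and Lazarsfeld \cite{FL}. We then transfer the vanishing to fixed point sets until we reach a finite arrangement of linear spaces, where the Lefschetz fixed point theorem gives a contradiction. The combination of Smith theory with the Lefschetz theorem is classical (see \cite{Oli}). The idea of applying it to a pair of subgroups which generate the group however they are conjugated is due to Shareshian and Woodroofe \cite{SW}, in their work on coset posets of finite groups. Our spaces are acyclic only in a range of degrees, so we need a quantitative form of Smith theory, as well as a generation theorem for compact Lie groups.

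Section~2 proves the vanishing statement, and Section~3 proves these two further tools. Theorems \ref{semisimple}, \ref{vector} and \ref{main} are proved in Section~4, and Theorem~\ref{finite} in Section~5. The last two sections end with examples.

\section{Small Separating Sets and the Separating Link}\label{link}

In this section we attach a compact space to $V$, and show that its cohomology obstructs small separating sets. Write $X=V\git G$, and let $\pi:V\to X$ be the quotient map. As $\pi$ is surjective, invariants $h_1,\ldots,h_\gamma$ are separating exactly when the equations $h_i(x)=h_i(y)$ define the diagonal of $X\times X$ as a set.

Fix a maximal compact subgroup $K$ of $G$, with Lie algebra $\fk$, and a $K$-invariant Hermitian product on $V$. The \emph{Kempf--Ness set} is
\[M=\{v\in V\mid\langle\xi v,v\rangle=0\text{ for all }\xi\in\fk\}.\]
We use the following results of Kempf and Ness \cite{KN}, Neeman \cite{Nee}, and Schwarz \cite{Sch}. The restriction $\rho:M\to X$ of $\pi$ is proper, and induces a homeomorphism $M/K\cong X$. For $v$ in $M$, the group $G_v$ is the complexification of $K_v$. Finally, $V$ deformation retracts onto $M$ along the fibres of $\pi$.

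\begin{defn}
Let $V'$ be the orthogonal complement of $V^G$, and let $M_1$ be the set of unit vectors in $M\cap V'$. The \emph{separating link} is
\[E=\{(v,kv)\mid v\in M_1,\ k\in K\}.\]
It is a compact semialgebraic set on which $K\times K$ acts.
\end{defn}

We use sheaf cohomology in the classical topology, with coefficients in a field $\FF$. A space $Y$ is \emph{$m$-acyclic} if $\widetilde H^i(Y;\FF)=0$ for $-1\leq i\leq m$. In particular, such a space is nonempty.

We first compare codimensions in $X$ and in $V$. Let $x$ be a point of $X$, and let $H$ be the isotropy group of a point in the closed orbit over $x$. As $H$-modules, write
\[V=\mathfrak g/\mathfrak h\oplus N,\qquad N=N^H\oplus N'.\]
By Luna's slice theorem \cite{Luna}, over an analytic neighbourhood of $x$ the map $\pi$ is isomorphic to
\begin{equation}\label{slice}
N^H\times(G\times_HN')\longrightarrow N^H\times N'\git H
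\end{equation}
over a neighbourhood of the origin. The Luna stratum through $x$ corresponds to $N^H\times\{0\}$.

\begin{lem}\label{codim}
Suppose $V$ is $\beta$-balanced. If a Luna stratum has codimension $a$ in $X$, and its preimage has codimension $b$ in $V$, then $a\leq(\beta+1)(b+d)$.
\begin{proof}
By (\ref{slice}), we have $a\leq\dim N'$, and $b$ is the codimension of the nullcone in $N'$. By the Hilbert--Mumford criterion, this nullcone is a finite union of sets $H\cdot(N')^{\lambda>0}$. So some one-parameter subgroup $\lambda$ of $H$ satisfies $\dim(N')^{\lambda\leq0}\leq b+\dim H$. Then
\[\dim(N')^{\lambda>0}\leq\beta\dim V^{\lambda<0}\leq\beta\big(\dim(N')^{\lambda<0}+d-\dim H\big)\leq\beta(b+d).\]
Adding the two estimates bounds $\dim N'$.
\end{proof}\end{lem}

Let $D^{\geq a}$ denote the constructible complexes of $\FF$-vector spaces with no cohomology sheaves in degrees below $a$, and let $\pD^{\geq a}$ be its analogue for the middle perversity. Thus $\cA$ lies in $\pD^{\geq a}$ when $i_S^!\cA$ lies in $D^{\geq a-\dim S}$ for every stratum $S$ of a stratification along which $\cA$ is locally trivial. We need three standard facts (Sections 1.4, 4.1 and 4.2 of \cite{BBD}):
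\begin{itemize}
\item[(P1)] The functors $Rj_*$, for an open embedding $j$, and $i^!$, for a closed embedding $i$, preserve $\pD^{\geq a}$. On a variety of dimension $f$, we have $\pD^{\geq a}\subset D^{\geq a-f}$.
\item[(P2)] If $\cA$ is in $\pD^{\geq a}$, then $\cA\boxtimes\cA$ is in $\pD^{\geq 2a}$.
\item[(P3)] Restriction to the zero set of a regular function sends $\pD^{\geq a}$ into $\pD^{\geq a-1}$.
\end{itemize}

\begin{prop}\label{acyclic}
Suppose $V$ is $\beta$-balanced, and let $m\geq0$. If
\[2n-f-\gamma(V)\geq2(\beta+1)(m+d)+m+2,\]
then $E$ is $m$-acyclic over every field.
\begin{proof}
Put $e=(\beta+1)(m+d)$ and $\cR=R\pi_*\FF$. Let $j:X^\circ\to X$ be the inclusion of the open set formed by the Luna strata of codimension at most $e$. By (\ref{slice}), the complex $\cR$ is locally trivial along the strata. It lies in $D^{\geq0}$, and so its restriction to $X^\circ$ lies in $\pD^{\geq n-e}$. By (P1), so does $\cA=Rj_*j^*\cR$.

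The diagonal of $X\times X$ is defined by $\gamma(V)$ equations. By (P2) and (P3), the complex $\cA\otimes\cA$ therefore lies in $\pD^{\geq 2n-2e-\gamma(V)}$. Let $Z=\pi(V^G)$, a closed subset of dimension $f$. By (P1) and our hypothesis,
\[H^i_Z(X,\cA\otimes\cA)=0\quad\text{for } i\leq m+1.\]

By Lemma~\ref{codim}, the complement of $\pi^{-1}(X^\circ)$ in the smooth variety $V$ has codimension at least $m+1$. So the cone of $\cR\to\cA$ lies in $D^{\geq2m+1}$. As both complexes lie in $D^{\geq0}$, the same is true of the cone of $\cR\otimes\cR\to\cA\otimes\cA$. Hence $H^i_Z(X,\cR\otimes\cR)=0$ for $i\leq m+1$.

The retraction onto $M$ gives $\cR\cong R\rho_*\FF$. Since $\rho$ is proper, the K\"unneth formula identifies $\cR\otimes\cR$ with the direct image of the constant sheaf on $M\times_XM$. This space is the product of $V^G$ with the open cone over $E$, and the preimage of $Z$ is the product of $V^G$ with the vertex. Therefore $H^i_Z(X,\cR\otimes\cR)=\widetilde H^{i-1}(E;\FF)$.
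\end{proof}\end{prop}

\section{Fixed Points on the Separating Link}

A highly connected space can have an empty fixed point set, as free actions on spheres show. In this section we prove that the separating link behaves better. We then construct the subgroups whose fixed points we will take. Put
\[\kappa=\ell(d+1)(d+2).\]

\begin{lem}\label{filtration}
Let $K$ act on $E$ through one of the two factors. There are closed invariant subsets
\[\emptyset=E_0\subset E_1\subset\cdots\subset E_q=E,\qquad q=\ell(d+1),\]
such that each $E_i\setminus E_{i-1}$ is a finite topological disjoint union of $K$-spaces $\Sigma\times K/H$, with $K$ acting trivially on $\Sigma$.
\begin{proof}
By symmetry we may use the second factor. Define the \emph{level} of $v\in M_1$ as the largest number of terms in an increasing chain of isotropy groups of points of $M_1$ which starts at $K_v$. It lies between $1$ and $\ell$. There are finitely many orbit types, and isotropy groups near $v$ are conjugate to subgroups of $K_v$. So the points of level at most $i$ form a closed set, and those of level $i$ form a topological disjoint union of orbit type strata.

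The stratum of type $H$ is $K\times_{N_K(H)}M_H$, where $M_H$ is the set of points of $M_1$ with isotropy group $H$ (Section II.5 of \cite{Bre}). Triangulate the manifold $K/N_K(H)$, which has dimension at most $d$. Filter $M_1$ first by level, and then by the preimages of the skeleta. Pull this filtration back to $E$ by the first projection.

Over an open simplex $\tau$, choose a section $s:\tau\to K$. The corresponding piece of $E$ is equivariantly homeomorphic to $\tau\times M_H\times K/H$, by the map $(z,v,kH)\mapsto(s(z)v,kv)$.
\end{proof}\end{lem}

\begin{prop}\label{smith}
Let $A$ be a closed subgroup of one factor of $K\times K$, let $A_0$ be a closed normal subgroup of $A$, and put $B=A/A_0$. Suppose that either $B\cong\ZZ/2$ and $\FF=\FF_2$, or $B$ is a circle and $\FF=\QQ$. Let $Y\subset E^{A_0}$ be a closed semialgebraic $A$-invariant subset. If $Y$ is $m$-acyclic, with $m\geq\kappa$, then $Y^A$ is $(m-\kappa)$-acyclic.
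\begin{proof}
The equivariant cohomology of a point is a polynomial ring $\FF[t]$, with $t$ of degree $1$ or $2$. Let $\theta$ be a power of $t$ of degree $d+1$ or $d+2$. We claim that $\theta^q$ annihilates $H^*_B(Y,Y^A)$.

For a closed subgroup $H$ of $K$, let $O_H=(K/H)^{A_0}\setminus(K/H)^A$. This is a manifold of dimension at most $d$. The group $B$ acts on it freely in the first case, and with finite stabilizers in the second. So $H^*_B(O_H)=H^*(O_H/B)$ vanishes above degree $d$, and the image of $\theta$ in it is zero.

Put $Y_i=Y^A\cup(Y\cap E_i)$. The projections $\Sigma\times K/H\to K/H$ of Lemma~\ref{filtration} preserve stabilizers. They therefore map $Y_i\setminus Y_{i-1}$ equivariantly to a disjoint union of spaces $O_H$, and so $\theta$ vanishes in $H^*_B(Y_i\setminus Y_{i-1})$. The group $H_B^*(Y_i,Y_{i-1})$ is the equivariant cohomology with compact supports of $Y_i\setminus Y_{i-1}$. It is a module over the preceding ring, so $\theta$ annihilates it. The claim follows from the exact sequences of the triples $(Y_i,Y_{i-1},Y^A)$.

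Let $CY$ be the cone over $Y$, and consider the exact sequence
\[H^*_B(CY,Y)\longrightarrow H^*_B(CY,Y^A)\longrightarrow H^*_B(Y,Y^A).\]
The first term vanishes in degrees at most $m+1$, because $Y$ is $m$-acyclic. The middle term is the free $\FF[t]$-module $\widetilde H^{*-1}(Y^A)\otimes\FF[t]$. Take $u\in\widetilde H^i(Y^A)$ with $i\leq m-\kappa$. Then $\theta^qu$ has degree at most $m+1$ in the middle term, and by the claim it comes from the first term. Hence $\theta^qu=0$, and $u=0$.
\end{proof}\end{prop}

The next result is an analogue for compact Lie groups of the generation of finite simple groups by a Sylow subgroup and a cyclic subgroup \cite{SW,GSW}.

\begin{prop}\label{generation}
Let $K$ be a compact connected Lie group of rank $r$, with maximal torus $T$. There are a finite $2$-subgroup $Q$ of order at most $8^r$, a torus $S$ commuting with $Q$, an element $c$ normalizing $T$, and an element $c'$ normalizing $P=QS$, such that:
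\begin{enumerate}
\item the fixed space $\fk^P$ is the Lie algebra $\fs$ of $S$;
\item for every automorphism $\phi$ of $K$, the only closed subgroup containing $\phi(T)$, $\phi(c)$, $P$ and $c'$ is $K$.
\end{enumerate}
\begin{proof}
It suffices to treat simple, simply connected groups. Indeed, in general we take the product of the data for the simple factors of the universal cover of $[K,K]$, using the same data on isomorphic factors, and add the central torus to $S$. A subgroup as in (2) then maps onto each simple factor of the adjoint group. Its complexified Lie algebra is the sum of a Cartan subalgebra and some root spaces, so it contains every root space.

Let $K$ be simple and simply connected, and let $L$ denote a subgroup as in (2). Note that $L$ has maximal rank.

\emph{Types $B$ and $D$.} Let $K=\mathrm{Spin}(N)$, with $N\geq5$. Take $S=1$ and $c=1$. Let $Q$ be the preimage of the diagonal subgroup of $\mathrm{SO}(N)$, which has order $2^N$. Let $c'$ lift the permutation matrix of a cycle of length $N$ or $N-1$, whichever is odd.

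The lines spanned by the $e_i\wedge e_j$ in $\fk$ carry distinct nontrivial characters of $Q$. This proves (1), and shows that the Lie algebra of $L$ is a sum of such lines. It is therefore $\bigoplus\mathfrak{so}(N_a)$ for a $c'$-stable partition of $\{1,\ldots,N\}$ into blocks of sizes $N_a$. As the rank is maximal, at most one block is odd. If $N$ is odd, all blocks have the same odd size, so there is only one. If $N$ is even, all blocks are even, and the block of the index fixed by $c'$ must contain every index. In both cases $L=K$.

\emph{The other types.} Let $\Phi$ be the root system. Below we choose a root $\alpha$ and elements $u,w$ of the Weyl group, with $w\alpha=\alpha$. Let $K_\alpha\cong\mathrm{SU}(2)$ be the root subgroup, with Lie algebra $\fk_\alpha$. Let $Q\subset K_\alpha$ be a quaternion group of order $8$, and let $\omega\in K_\alpha$ be an element of order $3$ normalizing $Q$. Put $S=(\ker\alpha)^0$. Then $\fk^S=\fs\oplus\fk_\alpha$, which gives (1). Choose a representative $\dot w$ of $w$ which centralizes $K_\alpha$; any representative does so after multiplication by a suitable element of $T$. Let $c$ represent $u$, and put $c'=\omega\dot w$.

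The torus $S$ lies in a maximal torus of $L$, so the Lie algebra of $L$ meets $\fk_\alpha$ nontrivially. The intersection is stable under $Q$ and $c'$, which together act irreducibly on $\fk_\alpha$. Hence $L$ contains $K_\alpha$, and therefore also $T$ and $\dot w$. The roots of $L$ with respect to $T$ form a closed subsystem $\Psi$ of $\Phi$, which contains $\alpha$ and is stable under $w$. As $\phi(T)$ is conjugate to $T$ in $L$, the subsystem $\Psi$ is also stable under an $\mathrm{Aut}(\Phi)$-conjugate $u'$ of $u$. In the types considered, $\mathrm{Aut}(\Phi)$ is generated by the Weyl group and $-1$, so $u'$ is conjugate to $u$ in the Weyl group. It remains to make choices which force $\Psi=\Phi$. We use the classification of subsystems of maximal rank \cite{BdS}. Type $A_1$ is immediate.

\emph{Types $A_{N-1}$ and $C_N$, with $N\geq3$.} Let $\alpha=e_1-e_2$. Let $w$ fix $e_1,e_2$ and permute $e_3,\ldots,e_N$ cyclically, with one sign change in type $C$. Let $u$ be an $(N-1)$-cycle if $N\geq4$, and a $3$-cycle if $N=3$. Join $i$ and $j$ when $\Psi$ contains a root $\pm e_i\pm e_j$.

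This graph is connected. For $N=3$ this is clear. For $N\geq4$, the index fixed by $u'$ would otherwise be isolated. The other components would all have the same size, which is at least $2$ since $1$ and $2$ are joined. The unique isolated vertex would then be fixed by $w$. But $w$ fixes only the indices $1$ and $2$.

This settles type $A$. In type $C$, it shows that $\Psi$ contains the subsystem $A_{N-1}$ orthogonal to some vector $\varepsilon$ with entries $\pm1$. This is a maximal closed subsystem. It is not stable under $w$, as $\varepsilon$ is not an eigenvector of $w$. So $\Psi=\Phi$.

\emph{Types $G_2$ and $F_4$.} Take $\alpha$ short, $w=1$, and $u$ a Coxeter element. Every long root is a sum of two short ones, so it suffices to find all short roots in $\Psi$. In $G_2$ they form a single orbit under $u'$. In $F_4$ they form a system of type $D_4$, and the eigenvalues of $u'$ are the primitive twelfth roots of unity. The short roots of $\Psi$ thus form a subsystem of $D_4$ of rank $4$ with at least $12$ roots, which must be $D_4$.

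\emph{Type $E_6$.} Take $u$ of order $9$, and $w$ of order $5$ in the Weyl group of $\alpha^\perp=A_5$. The characteristic polynomial of $u'$ is irreducible over $\QQ$. So $\Psi$ has rank $6$ and isomorphic components, and it is $E_6$ or $3A_2$. The latter has no automorphism of order $5$.

\emph{Type $E_7$.} Take $u$ of order $9$. Take $w$ in the Weyl group of $\alpha^\perp=D_6$, with two negative cycles of lengths $4$ and $2$. The real eigenvectors of $w$ are then the multiples of $\alpha$. Stability under $u'$ forces $\Psi$ to have rank $1$, $6$ or $7$. In rank $1$, the element $u'$ would fix $\alpha$, but the Weyl group of $D_6$ has no element of order $9$. In rank $6$, the line orthogonal to $\Psi$ would be $w$-stable, and so would contain $\alpha$, which is absurd. The proper subsystems of rank $7$ are
\[A_7,\quad D_6+A_1,\quad A_5+A_2,\quad 2A_3+A_1,\quad D_4+3A_1,\quad 7A_1,\]
and none has an automorphism of order $9$.

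\emph{Type $E_8$.} Take $w=1$, and $u$ a Coxeter element. Its eigenvalues are the primitive thirtieth roots of unity, and its trace is $-1$. So $\Psi$ has rank $8$, and $u'$ permutes its components transitively. As the trace is nonzero, there is only one component. No automorphism of $A_8$ or $D_8$ has an eigenvalue of order $30$, and so $\Psi=\Phi$.
\end{proof}\end{prop}

\section{Separating Sets for Reductive Groups}

We now prove the explicit estimate, deduce Theorems \ref{semisimple} and \ref{vector}, and apply them to some classical representations.

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=\ell+(3r+2)\kappa$, so that $m\leq31\,\ell rd^2$. Then
\[2(\beta+1)(m+d)+m+2\leq200\,\beta\,\ell rd^2.\]
If the theorem fails, Proposition~\ref{acyclic} shows that $E$ is $m$-acyclic over $\FF_2$.

Apply Proposition~\ref{generation} to $K^0$, to get $T$, $P=QS$, $c$ and $c'$. Using Proposition~\ref{smith} along a composition series of $Q$, we find that $E^{1\times Q}$ is $(m-3r\kappa)$-acyclic over $\FF_2$. This space is a finite polyhedron, so the same holds over $\QQ$. A nontrivial torus contains a circle with the same fixed vectors in $V$. So at most two more applications of Proposition~\ref{smith}, for $S$ and for $T$, show that
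\[F=E^{T\times P}\]
is $\ell$-acyclic over $\QQ$.

Next, we describe $F$. For $v\in V^P$, the linear form $\xi\mapsto\langle\xi v,v\rangle$ is $P$-invariant and vanishes on $\fk^P=\fs$, so it is zero. Thus $V^P\subset M$, and likewise $V^T\subset M$. For a closed subgroup $H\supset T$ of $K$ and a point $kH$ of $(K/H)^P$, consider the linear space
\[\Gamma_{kH}=\{(v,kv)\mid v\in(V')^H\}.\]
Then $F$ is the link of the union of these spaces.

There are finitely many of them. Indeed, $H$ is determined by its roots and by a subgroup of the finite group $N_K(T)/T$. Also, $(K/H)^P$ is a compact manifold whose tangent spaces vanish, since $\fk^P=\fs$. The collection is closed under intersection, because $\Gamma_{kH}\cap\Gamma_{k'H'}=\Gamma_{kH''}$, where $H''$ is the closed subgroup generated by $H$, $H'$ and $k^{-1}k'$.

Let $\Pi$ be the poset of nonzero spaces $\Gamma_{kH}$. We may always take $H$ to be the pointwise stabilizer of $(V')^H$. Since $T$ has finitely many closed overgroups, $H$ is then the isotropy group of a general vector of $(V')^H$. So the order complex of $\Pi$ has dimension less than $\ell$. By the Goresky--MacPherson formula, in the form given by Ziegler and \v Zivaljevi\'c \cite{ZZ}, the reduced homology of $\Pi$ is a direct summand of that of $F$, in each degree. It is the summand indexed by the zero subspace. Therefore $\Pi$ is nonempty and $\QQ$-acyclic in all degrees.

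The pair $(c,c')$ acts on $\Pi$. By the Lefschetz fixed point theorem it preserves a chain, and hence fixes an element $\Gamma_{kH}$. This means that $c$ normalizes $H$, and that $k^{-1}c'k$ lies in $cH$. So the normalizer $L$ of $kHk^{-1}$ in $K^0$ contains $kTk^{-1}$, $kck^{-1}$, $P$ and $c'$. By Proposition~\ref{generation}, we have $L=K^0$. Thus $H^0$ is a normal subgroup of $K^0$ containing a maximal torus, and so $H^0=K^0$. But $(V')^H\neq0$, which contradicts $V^{G^0}=V^G$.
\end{proof}

To apply the estimate, we must control $\beta$ and $\ell$.

\begin{lem}\label{balanced}
If a reductive group $G$ has finite centre and rank $r>0$, then all its representations are $r$-balanced.
\begin{proof}
Let $\lambda$ be a one-parameter subgroup of a maximal torus $T$ of $G$. The sum of its translates under $N_G(T)/T$ is central in $G$, and hence zero. So $-\lambda$ lies in the convex cone generated by these translates. By Carath\'eodory's theorem, it lies in the cone generated by at most $r$ of them. A weight which is positive on $\lambda$ is negative on one of these, and each translate $\lambda'$ satisfies $\dim V^{\lambda'<0}=\dim V^{\lambda<0}$.
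\end{proof}\end{lem}

In particular, Theorem~\ref{main} applies with $\beta=r$ to every faithful irreducible representation of an infinite reductive group which has a nonconstant invariant.

\begin{lem}\label{chains}
Suppose $G$ is connected and is embedded in an affine space as a closed subvariety of degree $D$. If the matrix coefficients of $V$ are restrictions of polynomials of degree at most $e$, where $e\geq1$, then
\[\ell\leq(d+1)\big(1+\log_2(De^d)\big).\]
\begin{proof}
An isotropy group is cut out of $G$ by equations of degree at most $e$. By B\'ezout's inequality, it has at most $De^d$ components. At most $d+1$ dimensions occur in a chain of isotropy groups, and the number of components at least doubles at each step which preserves the dimension.
\end{proof}\end{lem}

\begin{proof}[Proof of Theorem \ref{semisimple}]
The upper bound is (\ref{range}), and we may assume $G\neq1$. Choose finitely many nonzero generators of the monoid of dominant weights of $G$, and let $U$ be the sum of the corresponding irreducible representations. This embeds $G$ as a closed subgroup of $\mathrm{SL}(U)\subset\mathrm{End}(U)$.

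If the highest weight of an irreducible representation is a sum of $k$ generators, then the representation occurs in $U^{\otimes k}$. It also has dimension greater than $k$, as one sees by restricting to a principal $\mathrm{SL}_2$. So Lemma~\ref{chains} applies with $e=\dim V$, and gives $\ell=O_G(\log\dim V)$. Now use Lemma~\ref{balanced} and Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vector}]
Again we may assume $G\neq1$. Let $Z$ be the central torus of $G$. Discard every $Z$-weight space of $W$ whose weight occurs in no linear relation with nonnegative coefficients among the $Z$-weights. No $Z$-invariant monomial involves the discarded coordinates. So this changes neither the ring of invariants of $W^{\oplus m}$, nor its fixed space, nor $\gamma$.

The remaining $Z$-weights satisfy a relation in which all coefficients are positive. The sum of the weights of a maximal torus on a $Z$-weight space is a character of $G$, and characters of $G$ are determined by their restrictions to $Z$. Hence the weights of the maximal torus on $W$ also satisfy a relation with all coefficients positive. So $W^{\lambda>0}\neq0$ implies $W^{\lambda<0}\neq0$, and every $W^{\oplus m}$ is $\beta$-balanced with $\beta=\dim W+1$.

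An isotropy group of $W^{\oplus m}$ is the pointwise stabilizer of a subspace of $W$, so it is determined by its fixed space in $W$. Thus $\ell\leq\dim W+1$, and the error in Theorem~\ref{main} is bounded independently of $m$.
\end{proof}

\begin{eg}
For binary forms of degree $e\geq3$ we have $n=e-2$, and Theorem~\ref{semisimple} gives $\gamma=2e-O(\log e)$. For $m\geq2$ matrices of size $N$ up to simultaneous conjugation, we have $n=(m-1)N^2+1$ and $f=m$. Theorem~\ref{vector} gives $\gamma=(2N^2-1)m+O_N(1)$.
\done\end{eg}

\begin{eg}
The group may grow with the representation. Let $G=(\mathrm{SL}_2)^k$ act on the space $V=(\CC^2)^{\otimes k}$ of $k$ qubits. This representation is self-dual, and Lemma~\ref{chains} applies with $D=2^k$ and $e=k$. By Theorem~\ref{main},
\[\gamma(V)=2^{k+1}-O(k^5\log k).\]
\done\end{eg}

\begin{eg}\label{Derksen}
Let $\CC^*$ act on $V=\CC^a\oplus\CC^b$ with weights $1$ and $-1$. The invariants are generated by the entries of the matrix $xy^{t}$, and $n=a+b-1$. If $b=1$, they form a polynomial ring, and $\gamma(V)=n$. Here $f=0$, $\ell=2$ and $d=r=1$. So the error in Theorem~\ref{main} must grow linearly with $\beta$, which equals $a$.

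If $a,b\geq2$, then $\gamma(V)=2n-2$. Indeed, the matrices of rank at most $2$ form a cone of dimension $2n-2$, so $2n-2$ general linear forms in $xy^t$ are separating. Conversely, the separating scheme is defined by the entries of $xy^t-x'y'^{\,t}$. These generate the invariants of an action of $\mathrm{GL}_2$ on $V\times V$, which form a direct summand of dimension $2n-2$. By Hochster's well-known argument, the local cohomology supported in their ideal is nonzero in degree $2n-2$, so fewer equations cannot define the same set. The case $(a,b)=(3,2)$ is Derksen's example in \cite{Duf}.
\done\end{eg}

\section{Separating Sets for Finite Groups}

In this section $G$ is finite, and we prove Theorem~\ref{finite}. We may extend the base field $\kk$ to an algebraic closure. The separating scheme is the union of the graphs of the elements of $G$ \cite{Duf}. The intersections of these graphs are the spaces
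\[\Gamma_{\sigma H}=\{(v,\sigma v)\mid v\in V^H\},\]
where $\sigma\in G$ and $H$ is an isotropy subgroup. They form a poset $\Pi$ under inclusion, with least element $\Gamma_G$.

We use the method of Dufresne and Jeffries (Section~3 of \cite{DJ}). By the formula of \cite{AGZ}, if $\widetilde H_j(\Pi_{>x};\kk)\neq0$ for some $x\in\Pi$, then the local cohomology of $\kk[V\times V]$ supported on the separating scheme is nonzero in degree $2n-\dim x-j-1$. This degree is then a lower bound for $\gamma(V)$. Chains in $\Pi_{>x}$ have at most $\log_2|G|$ terms, and nonzero rational homology implies nonzero homology over $\kk$. So
\begin{equation}\label{DJbound}
\Pi_{>x}\text{ not $\QQ$-acyclic}\quad\Longrightarrow\quad\gamma(V)\geq2n-\dim x-\log_2|G|.
\end{equation}
The problem is to find such an $x$ of small dimension. The following bound holds for every representation.

\begin{prop}\label{pair}
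Let $P$ be a subgroup of $G$ of prime power order, let $C$ be a cyclic subgroup, and let $s$ be the largest dimension of $V^P\cap\sigma V^C$ for $\sigma$ in $G$. Then $\gamma(V)\geq2n-s-\log_2|G|$.
\begin{proof}
Otherwise, by (\ref{DJbound}), the poset $\Pi_{>x}$ is $\QQ$-acyclic whenever $\dim x\leq s$. Delete these elements from $\Pi$ one at a time, in order of increasing dimension. At each step the link of the deleted vertex $x$ is $\Pi_{>x}$, so rational homology is unchanged. As $\Pi$ is contractible, the poset $\Pi'$ of elements of dimension greater than $s$ is $\QQ$-acyclic.

By the Lefschetz formula, the subposet of $\Pi'$ fixed by $1\times C$ has Euler characteristic $1$. The group $P\times1$ acts on it and has prime power order, so it fixes an element $\Gamma_{\sigma H}$. A point of $\Gamma_{\sigma H}$ is determined by either of its coordinates. Hence $P$ fixes $V^H$ pointwise, and $C$ fixes $\sigma V^H$ pointwise. This gives $\dim V^H\leq s$, a contradiction.
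\end{proof}\end{prop}

We also need two theorems of Guralnick, Shareshian and Woodroofe \cite{GSW}, which rely on the classification of finite simple groups. First, every finite simple group has a Sylow subgroup $P$ and a cyclic subgroup $C$ such that any conjugate of $P$ and any conjugate of $C$ together generate the group. Second, the poset of cosets of proper subgroups of a finite group is never $\QQ$-acyclic.

\begin{proof}[Proof of Theorem \ref{finite}]
(1) If $N$ is cyclic or a $p$-group, apply Proposition~\ref{pair} with one subgroup equal to $N$ and the other trivial. Otherwise $N=L^k$, with $L$ simple and nonabelian. Take $P_0$ and $C_0$ in $L$ as in the first theorem above. Let $P=P_0^k$, and let $C$ be the diagonal copy of $C_0$.

A $G$-conjugate of $P$ is a Sylow subgroup of $N$, so it is a product of conjugates of $P_0$. The subgroup $H$ which it generates together with $C$ therefore maps onto each factor $L$. The intersection of $H$ with a factor is then normal in that factor, and it contains a conjugate of $P_0\neq1$. So $H=N$, and Proposition~\ref{pair} applies with $s=\dim V^N=f$.

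(2) Replace $G$ by its image in $\mathrm{GL}(V)$, which we may assume nontrivial. A minimal normal subgroup $N$ is a product of isomorphic simple groups. By irreducibility over the original field, $V^N=0$, so (1) applies.

(3) Send a proper subgroup $H$ to the pointwise stabilizer $\overline H$ of $V^H$. This is an isotropy subgroup, and it is proper by hypothesis. The closure operator $\sigma H\mapsto\sigma\overline H$ gives a homotopy equivalence between the poset of proper cosets and $\Pi_{>\Gamma_G}$. By the second theorem above, (\ref{DJbound}) applies with $x=\Gamma_G$.
\end{proof}

\begin{eg}
Let $V$ be the complex regular representation of a finite group $G$. Theorem~\ref{finite} and (\ref{range}) give
\[2|G|-1-\log_2|G|\leq\gamma(V)\leq2|G|.\]
For an elementary abelian $2$-group, the bound of \cite{DJ} in terms of minimal reflecting subspaces is $\frac32|G|-1$.
\done\end{eg}

Theorem~\ref{finite} would extend to all representations if the poset of cosets of proper isotropy subgroups were never $\QQ$-acyclic. We leave this as an open question.

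\end{document}
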